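# A Short Proof that Distributed Automata Decide Majority on Bounded-Degree Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czerner, Guttenberg, Helfrich and Esparza proved that identical finite-state agents can decide majority, and more generally every homogeneous threshold predicate, on networks of bounded degree under an adversarial scheduler. Their algorithm coordinates the network through leaders, absence detection, broadcasts and resets, all of which have to be simulated by local transitions. In this paper we prove the same theorem without these mechanisms. Each agent holds a floating-point number, of which it stores the mantissa and the exponent modulo three, and rescales it on the basis of local information alone. The algorithm has three rules. Its correctness follows from a conserved sum and a counting argument.

## 1 Introduction

Networks of cells, molecules or very small robots are often modelled as graphs whose nodes all run the same finite-state machine. In the *distributed automata* of Esparza and Reiter [7], a node sees how many of its neighbours are in each state, up to a fixed bound, but it cannot address any one of them. We consider the class `DAf`. Its automata answer by eventually reaching a permanent agreement, and the scheduler only promises to activate every node infinitely often.

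Czerner, Guttenberg, Helfrich and Esparza [5] studied which properties of the node labels the classes of [7] can decide. Their central example is *majority*: are there more red nodes than blue ones? They showed that `DAf` cannot decide it on arbitrary graphs, but that a bound on the degree is enough to make it decidable.

**Theorem 1.1** ([5, Proposition 6.3]). *Let $k\ge 2$, let $\Lambda$ be a finite set of labels, and let $a\colon\Lambda\to\mathbb Z$. Some `DAf`-automaton decides, on all connected labelled graphs $(V,E,\lambda)$ of maximum degree at most $k$, whether*
$$\sum_{v\in V}a(\lambda(v))\ge 0 .$$

The algorithm of [5] alternates between cancelling contributions of opposite sign and doubling all contributions. Most of the proof is spent on making the nodes double together. It needs:

- *Absence detection*, by which leaders learn that cancellation has finished. This is simulated using a distance labelling (Lemma 4.9 and Appendix B.3 of [5]).
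- *Broadcasts*, by which leaders order the doubling (Lemma 4.7 and Appendix B.2). Both simulations rest on a theory of reorderings of runs (Section 4 and Appendix B.1).
- *Resets*, which restart the computation with fewer leaders after a conflict, through a second layer of broadcasts (Section 6.1 and Appendix D.3).

Convergence of the cancellation needs a separate lexicographic potential argument.

We let nodes rescale at different times. Node $v$ holds the number $x(v)B^{-e(v)}$, where $x(v)$ is a bounded integer. Adjacent exponents differ by at most one, so their residues modulo three give the exchange rate along each edge, and the sum of all numbers is conserved exactly. Two further choices keep the analysis short.

- *The base is $B=2k$.* The local minima of $e$ then outweigh all other nodes together. So when the process gets stuck, they determine the sign of the sum.
- *A positive node stays positive.* It turns out that all nodes become positive if and only if the sum is positive. Ties need no separate treatment, and one more counter modulo three spreads the answer.

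The proof uses no external result. We also include a short proof that the degree bound cannot be dropped. The results of [5] on the other classes of automata are not the subject of this paper.

**Related work.** The closest work is [5], which contains the only earlier proof of Theorem 1.1 known to us. Our rule for sharing is the positive half of its cancellation rule, with an exchange rate added. Cancelling and doubling goes back to Angluin, Aspnes and Eisenstat [2]. Agents with individual exponents and a conserved sum occur in population protocols for majority [1, 6], where the exponents are stored in full and the number of states grows with the population. Hendrickx, Olshevsky and Tsitsiklis [9] decide the same predicates deterministically with bounded memory, but their nodes have port numbers and can pass a token to a chosen neighbour.

Three of our tools are classical. Counters that advance only at local minima come from Awerbuch's alpha-synchroniser [3], whose finite-state version we take from [7]. That such counters fall into unison in a synchronous network was studied by Even and Rajsbaum [8]. Step 2 of Lemma 5.2 is the standard argument that in an infinite chip-firing game every node fires infinitely often [4]. What we believe to be new is the use of such a counter as an exponent, together with the two choices above.

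**Structure of the paper.** Section 2 defines the model. Section 3 shows that the degree bound is necessary. Section 4 extends machines with clocks and gives two applications. Section 5 presents the algorithm and proves Theorem 1.1.

## 2 Preliminaries

A *labelled graph* $G=(V,E,\lambda)$ is a finite simple undirected graph with a labelling $\lambda\colon V\to\Lambda$. We write $n:=|V|$, and $u\sim v$ if $u$ and $v$ are adjacent.

**Convention.** As in [5], graphs are connected and $n\ge3$.

**Machines.** A *machine* with *counting bound* $\beta\ge1$ is a tuple $M=(Q,\delta_0,\delta,Y,N)$. Here $Q$ is a finite set of states, $\delta_0\colon\Lambda\to Q$ assigns initial states, and $\delta\colon Q\times\{0,\dots,\beta\}^Q\to Q$ is the transition function. The disjoint sets $Y,N\subseteq Q$ contain the accepting and the rejecting states.

**Schedules and runs.** A *schedule* is an infinite sequence of subsets of $V$ in which every node occurs infinitely often. It determines a *run*, a sequence of configurations $V\to Q$, as follows. Node $v$ starts in $\delta_0(\lambda(v))$. In step $i$ the nodes of the $i$-th subset are *selected* and move simultaneously, while the others keep their states. A selected node in state $q$ moves to $\delta(q,\mathcal N)$, where $\mathcal N(p)$ is the minimum of $\beta$ and the number of its neighbours in state $p$. If all degrees are at most $\beta$, a node therefore sees the exact multiset of its neighbours' states.

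A schedule is *exclusive* if it selects one node per step. The *synchronous* schedule selects all nodes in every step, and we call its steps *rounds*.

**Acceptance.** A run *accepts* if from some step on all nodes are in $Y$, and *rejects* if from some step on all nodes are in $N$. A machine *decides* a property on a class of graphs if, on each graph of the class, all runs accept when the property holds and all runs reject when it fails. Such a machine is a `DAf`-automaton for the property under each selection discipline of [5, 7], since these only restrict the set of schedules. A machine *decides the property synchronously* if the condition holds for the synchronous runs.

## 3 Limitations

Majority cannot be decided on arbitrary graphs [5, Corollary 3.6]. Two bipartite graphs suffice to see this.

**Lemma 3.1.** *No machine with counting bound $\beta$ decides majority on the graphs of maximum degree at most $\beta+1$. This remains true if only synchronous, or only exclusive, schedules are allowed.*

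*Proof.* Let $G$ be the complete bipartite graph with $\beta+1$ red nodes on one side and $\beta$ blue nodes on the other. Let $H$ be $G$ with the colours exchanged. A configuration has *type* $(p,q)$ if all red nodes are in state $p$ and all blue nodes are in state $q$. The two initial configurations have the same type.

In a configuration of type $(p,q)$ on either graph, every node sees exactly $\beta$ copies of the state of the other side. So selecting all nodes, or all nodes of one colour, leads to the same new type on both graphs. Nodes of one colour are not adjacent, so they can also be selected one at a time with the same effect.

Hence the synchronous runs on $G$ and $H$ pass through the same infinite sequence of types, and so do the exclusive runs that treat the two colours in turn. In neither case can the run on $G$ accept while the run on $H$ rejects. ∎

Our machine for degree $k$ will have counting bound $k$, which by the lemma is the least possible for majority.

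## 4 Extensions

We extend machines with a restricted kind of unbounded counter, and show that it fits into finitely many states.

### 4.1 Clocks

**Definition 4.1.** Given $c\colon V\to\mathbb N$, a node $v$ is *$c$-minimal* if $c(v)\le c(u)$ for all $u\sim v$. A *clock* consists of a variable $c(v)\in\mathbb N$ at each node, initially $0$. In each step $c(v)$ either stays the same or increases by one, in which case we say that $v$ *ticks*. Only nodes that are $c$-minimal at the start of the step may tick.

**Lemma 4.2.** *A clock always satisfies $|c(u)-c(v)|\le1$ for $u\sim v$. Hence $\max c<\min c+n$.*

*Proof.* The difference $c(u)-c(v)$ starts at $0$ and grows by at most one per step. It cannot grow when it equals $1$, because then $u$ is not $c$-minimal. The same holds with $u$ and $v$ exchanged. The second claim follows by connectivity. ∎

For $u\sim v$, the difference $c(u)-c(v)\in\{-1,0,1\}$ is thus determined by the residues of $c(u)$ and $c(v)$ modulo three. Our transitions will read clocks only through such differences. So **a machine stores only $c(v)\bmod 3$**, while the analysis refers to the integer $c(v)$.

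### 4.2 Synchronisation

The first application is the alpha-synchroniser [3], [7, Theorem 5]. We include the proof for completeness.

**Lemma 4.3.** *If a machine $M$ with counting bound $k$ decides a property synchronously on the graphs of maximum degree at most $k$, then some machine with counting bound $k$ decides it on these graphs.*

*Proof.* Let $C_0,C_1,\dots$ be the synchronous run of $M$, and put $C_{-1}:=C_0$. The new machine has a clock $c$, and a node $v$ with $c(v)=i$ stores the pair $(C_{i-1}(v),C_i(v))$. Its answer is that of the second component.

When $v$ is selected, it moves only if it is $c$-minimal. Each neighbour $u$ then has $c(u)\in\{i,i+1\}$. So $u$ stores $C_i(u)$, in a component determined by $c(u)-c(v)$. Node $v$ uses these states to compute $C_{i+1}(v)$, updates its pair, and ticks.

A node with the globally smallest clock value ticks the next time it is selected. So under every schedule all clock values tend to infinity, and each node goes through the same answers as in the synchronous run of $M$. ∎

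### 4.3 Detecting unmarked nodes

The second application tells every node whether some node stays unmarked forever.

**Lemma 4.4.** *Consider a synchronous run with a set of marked nodes in each round. Let $h$ be a clock that ticks at $v$ exactly when $v$ is marked and $h$-minimal.*

1. *If some node is never marked, then from some round on no node ticks.*
2. *If from some round on all nodes are marked, then from some round on all nodes tick in every round.*

*Proof.* (1) The unmarked node keeps the value $0$. By Lemma 4.2, every node ticks fewer than $n$ times.

(2) Once all nodes are marked, a round replaces $h(v)$ by $1+\min\{h(u):\operatorname{dist}(u,v)\le1\}$. Indeed, this minimum is $h(v)$ if $v$ is $h$-minimal, and $h(v)-1$ otherwise. By induction, $j$ rounds replace $h(v)$ by $j+\min\{h(u):\operatorname{dist}(u,v)\le j\}$. For $j\ge n$ this value does not depend on $v$, so all nodes are $h$-minimal and tick. ∎

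## 5 Bounded-degree Communication Graphs

Fix $k$ and $a$ as in Theorem 1.1. For a graph of maximum degree at most $k$, let $S:=\sum_v a(\lambda(v))$. We construct a machine that decides synchronously whether $S>0$. It uses the constants
$$B:=2k,\qquad R:=kB,\qquad X:=\max\bigl(\{BR\}\cup\{|a(\ell)|:\ell\in\Lambda\}\bigr).$$

**The protocol.** Node $v$ has an integer *mantissa* $x(v)$, initially $a(\lambda(v))$, and an *answer* $o(v)$, initially $\mathsf{no}$. There are two clocks, the *exponent* $e$ and an auxiliary clock $h$. We call $v$ *positive* if $x(v)>0$, and *rich* if $x(v)>R$. Let $r(v):=1$ if $v$ is rich, and $r(v):=0$ otherwise.

In each round, every node $v$ computes an intermediate value $y(v)$ and its new state as follows. The symbols $x,e,h,r$ refer to the start of the round, and primes denote the new values.

$$y(v):=x(v)+\sum_{u\sim v}\bigl(r(u)-r(v)\bigr)\,B^{\,e(v)-\min\{e(u),e(v)\}}\tag{share}$$

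$$\bigl(x'(v),e'(v)\bigr):=\begin{cases}(B\,y(v),\ e(v)+1)&\text{if $v$ is $e$-minimal and }|y(v)|\le R,\\ (y(v),\ e(v))&\text{otherwise}\end{cases}\tag{refine}$$

$$\bigl(h'(v),o'(v)\bigr):=\begin{cases}(h(v)+1,\ \mathsf{yes})&\text{if $v$ is $h$-minimal and }x(v)>0,\\ (h(v),\ \mathsf{no})&\text{otherwise}\end{cases}\tag{report}$$

Intuitively, $v$ owns $x(v)$ coins, each worth $B^{-e(v)}$. A rich node pays each neighbour one coin of the larger of their two denominations. A node with a small mantissa changes its coins into smaller ones, provided that its neighbours have kept up. The last rule is that of Lemma 4.4, with the positive nodes marked.

**Invariants.** Both $e$ and $h$ tick only at minimal nodes, so Lemma 4.2 applies to them. In particular, each power of $B$ in (share) is $1$ or $B$.

**Lemma 5.1.** *Throughout the synchronous run,*

1. *$\sum_v x(v)B^{-e(v)}=S$;*
2. *$|x(v)|\le X$ for every node $v$;*
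3. *a positive node stays positive.*

*Proof.* Claims (1) and (2) hold initially. Multiply (share) by $B^{-e(v)}$ and sum over $v$. An edge $\{u,v\}$ contributes $(r(u)-r(v))B^{-\min\{e(u),e(v)\}}$ at $v$ and the opposite amount at $u$, so these terms cancel. Since (refine) gives $x'(v)B^{-e'(v)}=y(v)B^{-e(v)}$, claim (1) is preserved.

The sum in (share) has absolute value at most $kB=R$. If $v$ is rich, none of its terms is positive, so $0<x(v)-R\le y(v)\le x(v)$. Otherwise none is negative, so $x(v)\le y(v)\le 2R\le X$. In both cases $|y(v)|\le X$, and $x(v)>0$ implies $y(v)>0$. Finally, (refine) either keeps $y(v)$ or replaces it by a number of the same sign and of absolute value at most $BR\le X$. This proves (2) and (3). ∎

The rules read the clocks only through differences between neighbours, and they treat all neighbours alike. They therefore define a machine $M_a$ with counting bound $k$ and states
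$$\{-X,\dots,X\}\times\mathbb Z_3\times\mathbb Z_3\times\{\mathsf{yes},\mathsf{no}\}.$$
States with answer $\mathsf{yes}$ are accepting, and the others are rejecting. On arguments that never occur in these synchronous runs, the transition function is defined arbitrarily.

**Convergence.** The next lemma is the core of the proof.

**Lemma 5.2.** *If $S\le0$, some node is never positive. If $S>0$, then from some round on all nodes are positive.*

*Proof.* By Lemma 5.1(3), either some node is never positive, or from some round on all nodes are positive. The second alternative implies $S>0$ by Lemma 5.1(1), which proves the first claim. For the second claim, suppose that $S>0$ and that some node $z$ is never positive. We derive a contradiction in three steps.

*Step 1: the exponents stop changing.* Lemma 5.1 gives $0<S\le nXB^{-\min e}$ in every round, so $\min e$ is bounded over the run. By Lemma 4.2, so is $\max e$. Exponents never decrease, so they are eventually constant. From now on we consider only the rounds after this point. In these rounds $x'=y$.

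*Step 2: sharing stops.* Let $v$ be a node that is rich only finitely often. Once $v$ has been rich for the last time, $x(v)$ never decreases, and it increases by at least one in every round in which $v$ has a rich neighbour. Since $x(v)$ is bounded, each neighbour of $v$ is also rich only finitely often. The node $z$ is never rich and the graph is connected, so eventually no node is rich.

*Step 3: the local minima outweigh the rest.* Fix a round in which no node is rich, so that $y(v)=x(v)\le R$ for all $v$. Let $U$ be the set of $e$-minimal nodes. No exponent changes in this round, so (refine) shows that every $v\in U$ has $|x(v)|>R$, and hence $x(v)<-R$.

For $W\subseteq V$ put $w(W):=\sum_{v\in W}B^{-e(v)}$. For each $v\notin U$ choose a neighbour $u$ with $e(u)=e(v)-1$, so that $B^{-e(v)}=B^{-e(u)}/B$. Each node is chosen at most $k$ times, and therefore
$$w(V\setminus U)\le\frac kB\,w(V)=\frac12\,w(V).$$
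Thus $w(V\setminus U)\le w(U)$, and
$$S=\sum_v x(v)B^{-e(v)}\le R\,w(V\setminus U)-R\,w(U)\le0 .$$
This contradicts $S>0$. ∎

**Example 5.3.** Let $k=2$, so $B=4$ and $R=8$. Take a path of three nodes with initial mantissas $1,-1,1$. The table shows the pairs $(x,e)$ after selected rounds. In every column the numbers $x\cdot 4^{-e}$ of the three nodes add up to $1$, and after round 11 all nodes are positive.

| round | 0 | 2 | 3 | 6 | 7 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|
| each end | (1, 0) | (16, 2) | (15, 2) | (12, 2) | (11, 2) | (9, 2) | (32, 3) | (31, 3) |
| middle | (−1, 0) | (−16, 2) | (−14, 2) | (−32, 3) | (−24, 3) | (−8, 3) | (0, 3) | (8, 4) |

**Consensus.** It remains to combine the lemmas.

*Proof of Theorem 1.1.* Mark the positive nodes. By (report), a node answers $\mathsf{yes}$ after a round exactly if its clock $h$ ticked in that round. If $S>0$, Lemmas 5.2 and 4.4(2) show that the synchronous run of $M_a$ accepts. If $S\le0$, Lemmas 5.2 and 4.4(1) show that it rejects. So $M_a$ decides $S>0$ synchronously.

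Consequently $M_{-a}$ decides $S<0$ synchronously. With its accepting and rejecting states exchanged, it decides $S\ge0$ synchronously. Lemma 4.3 turns it into a machine that decides $S\ge0$ under every schedule. ∎

**Corollary 5.4.** *For every $k\ge2$, each Boolean combination of homogeneous threshold predicates is decided by a `DAf`-automaton on the graphs of maximum degree at most $k$. This includes majority and every finite system of homogeneous linear inequalities with integer coefficients.*

*Proof.* Run one machine per predicate in parallel, and let each node combine their answers. Each component eventually gives its correct answer at all nodes forever, so the combination does too. ∎

## 6 Conclusion

We have shown that deciding homogeneous threshold predicates under adversarial scheduling requires neither leaders nor global phases. No node ever has to learn that cancellation has finished, because the sum is conserved however unevenly the nodes rescale. Apart from letting nodes count their neighbours, the degree bound is used twice: it bounds what a node receives in one round, and it lets the local minima of the exponent outweigh the other nodes. The resulting machine is explicit. For majority, its synchronous version has $18(8k^3+1)$ states. Theorem 1.1 makes no claim about the time needed to reach consensus, and we have not tried to optimise it.
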